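# Short proofs of the Debnath–Hedenmalm theorems on diagonal jets and Schwarzian variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debnath and Hedenmalm characterized the exterior univalent functions by the diagonal jets of their Grunsky kernels. They also proved a two-sided bound for the maximal Schwarzian asymptotic variance. We give short proofs of both theorems from classical facts. For the first, we integrate both systems of jet equations with one generating function. For the second, we replace the Morse-theoretic folding theorem by the nonnegativity of one square. This also lowers the upper bound from $12.566\ldots$ to less than $11.79$.

## 1. Introduction

The paper [DH] has two principal results, one structural and one quantitative. We prove both at full strength. Sections 2, 3 and 4 can be read independently.

### 1.1. The jet characterization

Let $\mathbb D_e=\{|z|>1\}$. Let $\Sigma$ be the class of univalent functions $\psi$ on $\mathbb D_e$ with $\psi(z)=z+O(1)$ at infinity. For $\psi\in\Sigma$ put
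$$Q_\psi(z,w)=\log\frac{\psi(z)-\psi(w)}{z-w},$$
with the branch vanishing at infinity. The *diagonal jets* of a function $Q(z,w)$ are the functions $(\partial_z^j\partial_w^kQ)(z,z)$, $j,k\ge0$. We write $d_j,d_k$ for the forward differences in the indices $j,k$.

**Theorem 1** (Debnath–Hedenmalm). *A family $(Q_{j,k})_{j,k\ge0}$ of holomorphic functions on $\mathbb D_e$ is the family of diagonal jets of $Q_\psi$ for some $\psi\in\Sigma$ if and only if it satisfies (a), (b), (c), (d) below. The same holds with (c′) in place of (c). The function $\psi$ is unique up to an additive constant.*

**(a)** $Q_{j,k}(z)=O(|z|^{-j-k-2})$ *as $z\to\infty$.*

**(b)** $Q_{j,k}=Q_{k,j}$ *and* $Q_{j,k}'=Q_{j+1,k}+Q_{j,k+1}$.

**(c)** *(Jet nonlinear wave equation.) For $k\ge0$,*
$$Q_{k+2,0}-(k+2)Q_{k+1,1}-(k+1)\sum_{l=0}^k\binom kl Q_{l,1}Q_{k+1-l,0}=0.$$

**(c′)** *(Jet Riccati equation.) $Q_{1,0}'-3Q_{1,1}-Q_{1,0}^2=0$, and for $k\ge1$,*
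$$Q_{k,1}'-\frac{k+3}{k+1}Q_{k+1,1}+\sum_{l=1}^{k-1}\binom kl Q_{k-l,1}Q_{l,1}=0.$$

**(d)** *For $m,n\ge1$ the limits*
$$\gamma_{m,n}=\lim_{z\to\infty}z^{m+n}\,d_j^{m-1}d_k^{n-1}\left[\frac{(-z)^{j+k}}{j!\,k!}Q_{j,k}(z)\right]\bigg|_{j=k=0}$$
*exist, and $\gamma_{m,n}=O((1+\epsilon)^{m+n})$ for every $\epsilon>0$.*

### 1.2. The Schwarzian variance

Let $\mathscr S$ be the class of univalent functions $\varphi$ on the unit disk $\mathbb D$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Write $S_\varphi=(\varphi''/\varphi')'-\frac12(\varphi''/\varphi')^2$ and $dA=dx\,dy/\pi$. Put
$$L=L(r)=\log\frac1{1-r^2},\qquad I_r(\varphi)=\int_{\mathbb D}|S_\varphi(rz)|^2(1-|z|^2)^3\,dA(z).$$
The *Schwarzian asymptotic variance* is
$$\sigma_2(S_\varphi)^2=\limsup_{r\to1^-}\frac{I_r(\varphi)}{L(r)}.$$
The *hyperbolic discrepancy density* of [H1] is
$$\rho_{\mathbb H}=\liminf_{r\to1^-}\inf_f\frac{E_r(f)}{L(r)},\qquad E_r(f)=\int_{|z|<r}\big((1-|z|^2)|f|-1\big)^2\frac{dA}{1-|z|^2},$$
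where $f$ runs over all polynomials.

**Theorem 2.** *We have*
$$6(1-\rho_{\mathbb H})\le\sup_{\varphi\in\mathscr S}\sigma_2(S_\varphi)^2\le11.78675.$$

The theorem in [DH] has the same lower bound, and the upper bound $\frac{36}5+\frac{12}{\sqrt5}=12.566\ldots$. To my knowledge these were the best known bounds.

### 1.3. Earlier proofs and what is new

**Theorem 1.** The proof in [DH] derives the two jet systems from equations in two variables. It proves by induction that each system determines all jets from $Q_{0,0}$. It then concludes with two separate characterizations of $Q_\psi$: the nonlinear wave theorem of Hedenmalm and Shimorin [HS], and a Riccati theorem based on Aharonov's work [A].

We show that (c) and (c′) both say that one explicit power series equals $-1$. This solves both systems in closed form, and neither characterization theorem is needed. The idea of exponentiating the kernel appears in [DH], and we keep their finite-difference computation.

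**The upper bound.** The proof in [DH] uses the diagonal norm expansion on the bidisk [HSS] and derivative comparisons in weighted Bergman spaces. It also uses Hedenmalm's folding theorem [H2], which bounds the asymptotic variance of $\log\varphi'$ by $1$. That theorem rests on the critical-point method of Binder, Ivrii, Prause and Smirnov [BIPS], which builds on OpenAI's preprints on Brennan's conjecture.

We use none of these tools. Inequality (6) below is a coefficient form of the joint estimate for the nonlinearity and its square in [DH]. We obtain it from Bessel's inequality for two vectors. The main new ingredient is the elementary inequality (7), which controls the cross term that [DH] estimates by the triangle inequality.

**The lower bound.** This is due to Hedenmalm [H2], who uses a holomorphic Beltrami family. We keep that idea. The known link between Beltrami coefficients and $\rho_{\mathbb H}$ is an identity in [H1], whose proof uses Wennman's theorem [W]. We prove the half we need directly, by completing a square and applying Baire's theorem. The numerical estimate of $\rho_{\mathbb H}$ in [H2] is a separate result, which we neither use nor reprove.

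### 1.4. Classical facts used

Theorem 1 needs only basic complex analysis. For Theorem 2 we use the following.

* **Grunsky's inequality** [D]. If $\psi\in\Sigma$ and $Q_\psi=\sum_{j,k\ge1}\gamma_{j,k}z^{-j}w^{-k}$, then $\sum_k k|\gamma_{j,k}|^2\le1/j$ for each $j$.

* **The Koebe and Kraus bounds** [D]. For $\varphi\in\mathscr S$,
$$\left|\frac{\varphi''}{\varphi'}\right|\le\frac6{1-|z|^2},\qquad\left|\frac{z\varphi'}{\varphi}\right|\le\frac{1+|z|}{1-|z|},\qquad|S_\varphi|\le\frac6{(1-|z|^2)^2}.$$

* **The Ahlfors–Bers theorem** [AIM, Chapter 5], for the lower bound only. Let $\mu$ be measurable with $|\mu|\le1_{\mathbb D}$, and let $|\lambda|<1$. There is a unique quasiconformal homeomorphism $\psi_\lambda(\zeta)=\zeta+O(1/\zeta)$ of $\mathbb C$ with $\bar\partial\psi_\lambda=\lambda\mu\,\partial\psi_\lambda$. It depends holomorphically on $\lambda$, and locally uniformly for $|\zeta|>1$,
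$$\psi_\lambda(\zeta)=\zeta+\lambda\int_{\mathbb D}\frac{\mu(w)}{\zeta-w}\,dA(w)+O(\lambda^2).$$

We also use the beta integral
$$\int_{\mathbb D}|z|^{2n}(1-|z|^2)^3\,dA=\frac6{(n+1)(n+2)(n+3)(n+4)}.\tag{1}$$

## 2. Proof of Theorem 1

We work with formal power series in $t$ whose coefficients are holomorphic functions of $z\in\mathbb D_e$. Put
$$q=Q_{0,0},\qquad u=\sum_{k\ge0}Q_{k,0}\frac{t^k}{k!},\qquad v=\sum_{k\ge0}Q_{k,1}\frac{t^k}{k!}.$$

**Lemma 3.** *Assume (b), and let $\psi$ be holomorphic on $\mathbb D_e$ with $\psi'=e^q$. Then each of (c) and (c′) is equivalent to*
$$te^u=\sum_{n\ge1}\psi^{(n)}(z)\frac{t^n}{n!}.\tag{2}$$

*Proof.* The derivation $D=\partial_z-\partial_t$ annihilates a series $\sum G_nt^n/n!$ exactly when $G_n=G_0^{(n)}$ for all $n$. By (b), we have $Du=v$ and $Q_{1,0}=Q_{0,1}=q'/2$. The series
$$H=e^{-q}D(te^u)=(tv-1)e^{u-q}$$
has constant term $-1$, and
$$e^{q-u}\,\partial_tH=v+t\,\partial_tv+(tv-1)\,\partial_tu,$$
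$$e^{q-u}\,DH=t\,(Dv+v^2-q'v)-2v+q'.$$

Both right sides have constant term zero. In the first, the coefficient of $t^{k+1}/(k+1)!$ is minus the left side of (c). In the second, the coefficient of $t^{k+1}/k!$ is
$$Q_{k,1}'-\frac{k+3}{k+1}Q_{k+1,1}+\sum_{l=0}^k\binom klQ_{k-l,1}Q_{l,1}-2Q_{0,1}Q_{k,1}.$$
This is the left side of (c′), both for $k=0$ and for $k\ge1$.

So (c) says $\partial_tH=0$, and (c′) says $DH=0$. Since $H$ has constant term $-1$, each is equivalent to $H=-1$. This in turn says $D(te^u+\psi)=0$, which is (2). ∎

Now let $\psi(z)=z+\sum_{n\ge0}\beta_nz^{-n}$ be holomorphic on $\mathbb D_e$, not necessarily univalent. Its divided difference
$$\Delta(z,w)=\frac{\psi(z)-\psi(w)}{z-w}=1-\sum_{a,b\ge1}\beta_{a+b-1}z^{-a}w^{-b}$$
is holomorphic on the bidisk $(\mathbb D_e\cup\{\infty\})^2$. Hence for some $R\ge1$ we have an expansion
$$Q:=\log\Delta=\sum_{a,b\ge1}g_{a,b}z^{-a}w^{-b},\qquad|z|,|w|>R.\tag{3}$$
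Termwise differentiation gives
$$\frac{(-z)^{j+k}}{j!\,k!}(\partial_z^j\partial_w^kQ)(z,z)=\sum_{a,b\ge1}g_{a,b}\binom{j+a-1}{a-1}\binom{k+b-1}{b-1}z^{-a-b}.$$
The polynomial $j\mapsto\binom{j+a-1}{a-1}$ has leading term $j^{a-1}/(a-1)!$. Thus $d_j^{m-1}$ sends it to $0$ if $a<m$, and to $1$ if $a=m$. Applying $d_j^{m-1}d_k^{n-1}$ to the last series therefore gives $g_{m,n}z^{-m-n}+O(|z|^{-m-n-1})$. We conclude:

$(*)$ *The diagonal jets of $Q$ satisfy (a), and for these jets the limits in (d) equal $g_{m,n}$.*

**Necessity.** If $\psi\in\Sigma$, then $\Delta$ has no zeros on the bidisk, so (3) holds with $R=1$. Conditions (a) and (d) follow from $(*)$ and Cauchy's estimates. Condition (b) follows from symmetry and the chain rule. Finally, $u$ is the Taylor series of $t\mapsto Q(z+t,z)$, so (2) holds. Lemma 3 gives (c) and (c′).

**Sufficiency.** By (a), $e^q=1+O(z^{-2})$. Its Laurent series has no $z^{-1}$ term, so it has a primitive $\psi=z+O(1)$ on $\mathbb D_e$. Define $Q$ by (3). Then $Q(z,z)=q(z)$, since both are logarithms of $\psi'$ vanishing at infinity.

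Let $|z|>R$. The series $u$ and the Taylor series of $t\mapsto Q(z+t,z)$ have the same constant term. By Lemma 3 they have the same exponential, so they coincide. Thus
$$Q_{j,k}(z)=(\partial_z^j\partial_w^kQ)(z,z)\tag{4}$$
holds for $k=0$. It then holds for all $k$, because both sides obey the rule $Q_{j,k+1}=Q_{j,k}'-Q_{j+1,k}$.

By $(*)$ and (d), the series (3) converges on all of $\mathbb D_e^2$. By the identity theorem, (4) holds on $\mathbb D_e$, and
$$\psi(z)-\psi(w)=(z-w)e^{Q(z,w)}\qquad\text{on }\mathbb D_e^2.$$
Hence $\psi$ is injective, so $\psi\in\Sigma$ and $Q=Q_\psi$. Uniqueness up to a constant follows from $\psi'=e^{Q_{0,0}}$. ∎

## 3. The upper bound in Theorem 2

In this section $\frac12\le r<1$, and the error terms are uniform in $r$ and $\varphi$.

Let $\varphi\in\mathscr S$, and let $\gamma_{j,k}$ be the Grunsky coefficients of $\psi(\zeta)=1/\varphi(1/\zeta)$. Define $p$, $a_n$ and $b_n$ by
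$$p(z)=z\frac d{dz}\log\psi'(1/z)=\sum_{n\ge2}na_nz^n,\qquad\frac12p(z)^2=\sum_{n\ge2}n^2b_nz^n.$$
With $\zeta=1/z$ we have $(\psi''/\psi')(\zeta)=-zp(z)$. Therefore
$$z^2S_\varphi(z)=\zeta^2S_\psi(\zeta)=zp'+p-\frac12p^2=\sum_{n\ge2}n^2\Big(a_n-b_n+\frac{a_n}n\Big)z^n.\tag{5}$$
For sequences write $\langle x,y\rangle=\sum_n x_n\bar y_nr^{2n}$ and $\|x\|^2=\langle x,x\rangle$. By (1) and (5), the main term of $I_r(\varphi)$ is $6\|a-b\|^2$. We bound it using two inequalities.

### Step 1. Bessel's inequality

We claim that
$$\|a\|^2+5\|b\|^2\le2L.\tag{6}$$

Taylor expansion gives the standard identities $Q_\psi(\zeta,\zeta)=\log\psi'(\zeta)$ and $6(\partial_z\partial_wQ_\psi)(\zeta,\zeta)=S_\psi(\zeta)$. The second says that the $n$th coefficient in (5) equals $6\sum_{j+k=n}jk\gamma_{j,k}$. Hence
$$a_n=\sum_{j=1}^{n-1}\gamma_{j,n-j},\qquad n^2b_n=\sum_{j=1}^{n-1}e_j\gamma_{j,n-j},\qquad e_j=n(n+1)-6j(n-j).$$
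From $\sum_j j(n-j)=(n^3-n)/6$ and $\sum_j j^2(n-j)^2=(n^5-n)/30$ we get
$$\sum_je_j=0,\qquad\sum_je_j^2=\frac{(n+1)n(n-1)(n-2)(n-3)}5\le\frac{n^5}5.$$

So the vectors $(1,\dots,1)$ and $(e_j)$ are orthogonal in $\mathbb C^{n-1}$. Bessel's inequality and the symmetry of $\gamma$ give
$$|a_n|^2+5|b_n|^2\le n\sum_{j+k=n}|\gamma_{j,k}|^2=2\sum_{j+k=n}k|\gamma_{j,k}|^2.$$
This includes $n=2,3$, where $(e_j)$ and $b_n$ vanish. Multiply by $r^{2n}$, use $r^{2n}\le r^{2j}$ on the right, and sum over $n$. By Grunsky's inequality the right side is at most $2\sum_jr^{2j}/j=2L$. This proves (6).

The same display gives $|a_n|^2\le2\sum_{j<n}1/j$, so $\sum_n|a_n/n|^2=O(1)$.

### Step 2. A square is nonnegative

We claim that for fixed real $\alpha,\beta$,
$$0\le24\|b\|^2+8\beta\operatorname{Re}\langle a,b\rangle+\Big(\frac{\beta^2}2-2\alpha\Big)\|a\|^2+\alpha^2L+O(1).\tag{7}$$

On $(0,\infty)\times[0,2\pi)$ put
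$$W(t,\theta)=t\,p(re^{-t/2+i\theta}),\qquad d\nu=\frac{dt}t\,\frac{d\theta}{2\pi}.$$
Parseval's formula and $\int_0^\infty t^me^{-nt}\,dt=m!/n^{m+1}$, for $m=1,2,3$, give
$$\int|W|^2d\nu=\|a\|^2,\qquad\int W^2\overline W\,d\nu=4\langle b,a\rangle,\qquad\int|W|^4d\nu=24\|b\|^2.\tag{8}$$

Let $\delta=1-r^2$, and let $\chi(t)$ be the indicator function of $[\delta,1]$. Then $\int\chi\,d\nu=L$. Since $p(0)=0$, both $W$ and $W^2$ have mean zero in $\theta$. So $\chi\operatorname{Re}W$ has integral zero, and $(\operatorname{Re}W)^2$ has the same integral as $\frac12|W|^2$. Using (8), we obtain
$$\begin{aligned}0&\le\int\big(|W|^2+\beta\operatorname{Re}W-\alpha\chi\big)^2d\nu\\&=24\|b\|^2+8\beta\operatorname{Re}\langle a,b\rangle+\frac{\beta^2}2\|a\|^2-2\alpha\int\chi|W|^2d\nu+\alpha^2L.\end{aligned}$$

It remains to see that $\int(1-\chi)|W|^2d\nu=O(1)$. We have $p=z\varphi''/\varphi'+2-2z\varphi'/\varphi$, so the Koebe bounds give $|p(z)|\le16/(1-|z|^2)$. Hence $|W|\le16t/\delta$ for $t\le\delta$. For $t\ge1$, Schwarz's lemma on the disk $|z|\le e^{-1/2}$ gives $|W|=O(te^{-t/2})$. Each range contributes $O(1)$, which proves (7).

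### Step 3. Conclusion

Take $\beta=1.8$ and $\alpha=1.29$ in (7), and multiply by $5/6$:
$$-12\operatorname{Re}\langle a,b\rangle\le20\|b\|^2-0.8\|a\|^2+1.38675\,L+O(1).$$
Add $6\|a\|^2+6\|b\|^2$ to both sides and apply (6):
$$6\|a-b\|^2\le5.2\big(\|a\|^2+5\|b\|^2\big)+1.38675\,L+O(1)\le11.78675\,L+O(1).$$
All these decimals are exact.

Finally, $(n-1)n(n+1)(n+2)\ge n^4$ for $n\ge2$. So (1), (5) and $\sum|a_n/n|^2=O(1)$ give
$$r^4I_r(\varphi)\le6\big(\|a-b\|+O(1)\big)^2\le11.78675\,L+O(\sqrt L).$$
Divide by $L$ and let $r\to1$. ∎

## 4. The lower bound in Theorem 2

We may assume $\rho_{\mathbb H}<1$. Fix $0<\kappa<1-\rho_{\mathbb H}$.

Let $X$ be the closed unit ball of $L^\infty(\mathbb D)$ with the $L^2$ metric. It is a complete metric space. For $\mu\in L^2(\mathbb D)$ and $0<\delta<1$ put
$$c_n=c_n(\mu)=(n+1)\int_{\mathbb D}\mu(w)w^n\,dA(w),\qquad T_\delta(\mu)=\sum_{n\ge0}\frac{|c_n|^2}{1+(n+1)\delta}.$$
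Bessel's inequality gives $\sum|c_n|^2/(n+1)\le\|\mu\|_{L^2}^2$. In particular, $T_\delta^{1/2}$ is a continuous seminorm on $L^2(\mathbb D)$.

### Step 1. One radius at a time

Let $\delta=1-r^2$, let $f$ be a polynomial, and write $F(w)=f(rw)=\sum F_nw^n$. Choose $\mu\in X$ with $\mu F=|F|$. Expanding $E_r(f)$ and completing the square in each $F_n$ gives
$$\begin{aligned}L-E_r(f)&=r^2\int_{\mathbb D}\big(2\operatorname{Re}(\mu F)-(1-r^2|w|^2)|F|^2\big)\,dA\\&=r^2\sum_n\left(\frac{2\operatorname{Re}(c_nF_n)}{n+1}-\frac{1+(n+1)\delta}{(n+1)(n+2)}|F_n|^2\right)\\&\le\sum_n\frac{n+2}{n+1}\cdot\frac{|c_n|^2}{1+(n+1)\delta}\le T_\delta(\mu)+1.\end{aligned}$$
By the definition of $\rho_{\mathbb H}$, it follows that
$$\limsup_{\delta\to0}\ \sup_{\mu\in X}\frac{T_\delta(\mu)}{\log(1/\delta)}>\kappa.\tag{9}$$

### Step 2. A single coefficient $\mu$

For $m\ge1$, the set
$$U_m=\{\mu\in X:\ T_\delta(\mu)>\kappa\log(1/\delta)\text{ for some }0<\delta<1/m\}$$
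is open. We show that it is dense.

Fix $\mu_0\in X$ and $R<1$. For $\mu\in X$, let $\mu^*$ equal $\mu_0$ on $|w|<R$ and $\mu$ elsewhere. Then
$$\|\mu^*-\mu_0\|_{L^2}\le2\sqrt{1-R^2},\qquad|c_n(\mu^*-\mu)|\le2(n+1)R^n.$$
Thus $T_\delta(\mu^*)^{1/2}\ge T_\delta(\mu)^{1/2}-C_R$, with $C_R$ independent of $\mu$ and $\delta$. By (9) we can choose $\mu$ so that $\mu^*\in U_m$. Letting $R\to1$ proves density.

By Baire's theorem there is $\mu\in\bigcap_mU_m$. Fix it, and put $M(r)=\sum_n|c_n|^2r^{2n}$. We claim that
$$\limsup_{r\to1}\frac{M(r)}{L(r)}\ge\kappa.\tag{10}$$
Otherwise $M\le\kappa'L+C$ on $(0,1)$ for some $0<\kappa'<\kappa$ and some constant $C$. The inequality $(1-e^{-x})^{-1}\le1+1/x$ gives $L(e^{-s\delta/2})\le\log\frac1\delta+\log(1+\frac1s)$. Hence
$$T_\delta(\mu)\le\sum_n\frac{|c_n|^2}{1+n\delta}=\int_0^\infty e^{-s}M(e^{-s\delta/2})\,ds\le\kappa'\log\frac1\delta+O(1).$$
This contradicts $\mu\in\bigcap_mU_m$.

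### Step 3. Averaging over the Beltrami family

Extend $\mu$ by zero outside $\mathbb D$, and let $\psi_\lambda$ be its Ahlfors–Bers family. For $|\zeta|>1$,
$$\psi_\lambda(\zeta)=\zeta+\lambda\sum_{n\ge0}\frac{c_n}{n+1}\zeta^{-n-1}+O(\lambda^2).$$
The function $\varphi_\lambda(z)=1/(\psi_\lambda(1/z)-\psi_\lambda(0))$ belongs to $\mathscr S$. Its Schwarzian is holomorphic in $\lambda\in\mathbb D$, and
$$S_{\varphi_\lambda}(z)=z^{-4}S_{\psi_\lambda}(1/z)=-\lambda\sum_{n\ge0}(n+2)(n+3)c_nz^n+O(\lambda^2).$$
Fix $0<\tau<1$. Apply Parseval's formula on the circle $|\lambda|=\tau$, keep only the term linear in $\lambda$, and use (1):
$$\int_0^{2\pi}I_r(\varphi_{\tau e^{i\theta}})\frac{d\theta}{2\pi}\ge6\tau^2\sum_n\frac{(n+2)(n+3)}{(n+1)(n+4)}|c_n|^2r^{2n}\ge6\tau^2M(r).$$

The Kraus bound gives $I_r(\varphi)/L(r)\le36/r^2$ for all $\varphi\in\mathscr S$. So the reverse Fatou lemma applies along a sequence of radii realizing the upper limit in (10). It yields
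$$\sup_{\varphi\in\mathscr S}\sigma_2(S_\varphi)^2\ge6\tau^2\kappa.$$
Let $\tau\to1$ and $\kappa\to1-\rho_{\mathbb H}$. This completes the proof of Theorem 2. ∎

## References

[A] D. Aharonov, *A necessary and sufficient condition for univalence of a meromorphic function*, Duke Math. J. 36 (1969).

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[BIPS] I. Binder, O. Ivrii, I. Prause, S. Smirnov, *Brennan's conjecture and the universal integral means spectrum*, arXiv:2610.23853.

[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[DH] R. Debnath, H. Hedenmalm, *Dirichlet symbols and the nonlinear wave equation*, arXiv:2608.04666.

[H1] H. Hedenmalm, *Bloch functions, asymptotic variance, and geometric zero packing*, Amer. J. Math. 142 (2020); arXiv:1602.03358.

[H2] H. Hedenmalm, *Geometric folding and maximal asymptotic variance*, arXiv:2611.09697.

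[HS] H. Hedenmalm, S. Shimorin, *Gaussian analytic functions and operator symbols of Dirichlet type*, Adv. Math. 372 (2020); arXiv:1903.12223.

[HSS] H. Hedenmalm, S. Shimorin, A. Sola, *Norm expansion along a zero variety*, J. Funct. Anal. 254 (2008).

[W] A. Wennman, *Discrepancy densities for planar and hyperbolic zero packing*, J. Funct. Anal. 272 (2017); arXiv:1605.08674.
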